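\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\CP}{\operatorname{CP}}
\newcommand{\reals}{\mathbb R}
\newcommand{\complex}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the constrained Weierstrass theorem]
{A short proof of the critically constrained Weierstrass theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of D.~L.~Bishop's theorem that real polynomials
with all their critical points in a compact interval $I$ are dense in the
real continuous functions on $I$. The proof adds a multiple of a
Chebyshev polynomial to the derivative of an ordinary approximant and
applies the intermediate value theorem. It increases Lipschitz constants
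by at most a factor of $2$, and a separate argument shows that this
factor is optimal.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Weierstrass \cite{W}, a real continuous function on a
compact interval $I$ is a uniform limit of real polynomials. One may ask
whether the critical points of these polynomials in the complex plane can
be controlled as well. C.~J.~Bishop and Lazebnik \cite{BL} confined them
to an arbitrarily small neighborhood of $I$, and D.~L.~Bishop \cite{B}
confined them to $I$ itself. Our purpose is to give a short proof of the
latter result, in the following form. We write
$\lVert g\rVert_I=\sup_I|g|$ and $\CP(p)=\{z\in\complex: p'(z)=0\}$.

\begin{thm}[Critically Constrained Weierstrass Theorem]\label{main}
Let $I\subset\reals$ be a compact interval, let $f:I\to\reals$ be
continuous, and let $\epsilon>0$. Then some real polynomial $p$ satisfies
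$\lVert f-p\rVert_I<\epsilon$ and $\CP(p)\subset I$. If $f$ is
$A$-Lipschitz with $A>0$, then $p$ can also be chosen $2A$-Lipschitz
on $I$.
\end{thm}

This is Theorem 1.1 of \cite{B}, with $2$ in place of the unspecified
constant $C$ there. (The value $A=0$ is left out only because every point
is a critical point of a constant polynomial.) An affine change of
variable multiplies the Lipschitz constants of $f$ and $p$ by the same
factor, so we fix $I=[-1,1]$ throughout.

The proof in \cite{B} obtains $p'$ by moving the roots of the Chebyshev
polynomial $T_n$, three at a time. It estimates the lengths and areas of
the nodes of $T_n$ and the effect of each move on nearby and distant
nodes, and then uses Brouwer's fixed point theorem to coordinate all the
moves. The sequel by C.~J.~Bishop and D.~L.~Bishop \cite{BB} constructs
approximants with real critical points whose derivatives tend almost
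everywhere to zero, or to infinity. That is a finer statement about
pointwise behavior, which we do not reprove. Such approximants to a
non-constant function cannot be uniformly Lipschitz.

Some oscillation of the derivatives is unavoidable. By theorems of
Korevaar and Loewner \cite{KL} and Clunie and Kuijlaars \cite{CK}, a
non-zero function that is the limit on $I$, uniformly or in measure, of
polynomials with only real zeros must agree with an entire function.
Weak-$\ast$ limits are not restricted in this way, as was shown in
\cite[Theorem 1.2]{B}. We recover that result with the same explicit
constant.

\begin{thm}\label{weak}
Every non-zero real $f\in L^\infty(I)$ is the weak-$\ast$ limit of real
polynomials $p_n$ that have all their zeros in $I$ and satisfy
$\lVert p_n\rVert_I\le 2\lVert f\rVert_\infty$.
\end{thm}

It is shown in \cite{B} that the constant here cannot be $1$, and
Question 11.1 of that paper asks for its optimal value. The answer
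is $2$.

\begin{thm}\label{sharp}
Theorems \ref{main} and \ref{weak} both become false if $2$ is replaced
by a smaller constant, even if the critical points, respectively the
zeros, are allowed to lie anywhere in $\reals$.
\end{thm}

The idea behind Theorem \ref{main} is to perturb the values of $T_n$
instead of its roots. Take any polynomial $q$ close to $f$, take
$M>\lVert q'\rVert_I$, and for large $n$ let
\[ p'=q'+MT_n . \]
The second term is large enough to force $n$ sign changes in $I$, and
these account for all the zeros of $p'$. On the other hand, it oscillates
so quickly that its integral is $O(1/n)$, and so $p$ stays close to $q$.

The plan of taking $p'$ to be a perturbed Chebyshev polynomial that
approximates $f'$ weakly comes from \cite{B}. Counting sign changes at
the extreme points of $T_n$ is the classical way to prove its minimax
property \cite{R}. Adding a dominant oscillating polynomial in order to
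make all roots real is also a known device. It appears in Robinson's
construction of algebraic integers with all conjugates in a given real
set \cite{Rob}, and in the familiar exercise that a monic real polynomial
is the average of two monic polynomials with only real roots. We have not
seen it applied to Theorem \ref{main}.

Theorem \ref{sharp} has a periodic relative: the mean of a non-constant
real trigonometric polynomial with only real zeros is at most half of its
maximum modulus. This is the middle coefficient case of a problem studied
by Saff and Sheil-Small \cite{SS}; to our knowledge it is due to
Kristiansen \cite{K}. We need a local estimate for algebraic polynomials,
and we prove it directly.

The paper has two parts. Sections \ref{cheb sec} and \ref{proof sec}
contain the whole proof of Theorem \ref{main}. The remaining sections are
supplements and play no role in that proof. Section \ref{rate sec} gives
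the rate of approximation, Section \ref{weak sec} proves Theorem
\ref{weak}, and Section \ref{sharp sec} proves Theorem \ref{sharp}.
Results of \cite{B} are numbered as in the arXiv version, and none of
them is used in our proofs.

\section{Integrating and perturbing a Chebyshev polynomial}
\label{cheb sec}

Recall that $T_n$ is the real polynomial of degree $n$ defined by
$T_n(\cos\theta)=\cos n\theta$. In particular, $\lVert T_n\rVert_I=1$.
For $n\ge2$ put
\[ S_n=\frac{T_{n+1}}{2(n+1)}-\frac{T_{n-1}}{2(n-1)} . \]

\begin{lemma}\label{integral}
$S_n'=T_n$ and $\lVert S_n\rVert_I\le 1/(n-1)$.
\end{lemma}

\begin{proof}
The bound is immediate. The identity follows from
\[
\frac{d}{d\theta}S_n(\cos\theta)
=\frac{\sin(n-1)\theta-\sin(n+1)\theta}{2}
=-T_n(\cos\theta)\sin\theta. \qedhere
\]
\end{proof}

\begin{lemma}\label{zeros}
If $r$ is a real polynomial with $\deg r<n$ and $\lVert r\rVert_I<M$,
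then every complex zero of $r+MT_n$ lies in $I$.
\end{lemma}

\begin{proof}
At $x_k=\cos(k\pi/n)$, $k=0,\dots,n$, we have $T_n(x_k)=(-1)^k$, so
$r+MT_n$ has the sign $(-1)^k$ there. It therefore vanishes in each of
the $n$ intervals $(x_k,x_{k-1})$. Its degree is $n$, so it has no other
zeros.
\end{proof}

\section{Adding a Chebyshev polynomial: Proof of Theorem \ref{main}}
\label{proof sec}

For the Lipschitz assertion we need the following standard form of the
Weierstrass theorem, whose proof we include.

\begin{lemma}\label{lip}
If $f$ is $A$-Lipschitz on $I$ with $A>0$, then $f$ is a uniform limit
of real polynomials $q$ with $\lVert q'\rVert_I<A$.
\end{lemma}

\begin{proof}
Set $f(x)=f(1)$ for $x>1$, take $0<h<1$, and let
$g(x)=\frac1h\int_x^{x+h}f$. Then $\lVert f-g\rVert_I\le Ah$, and
$g'(x)=(f(x+h)-f(x))/h$ is continuous with $|g'|\le A$. By the
Weierstrass theorem there is a real polynomial $r$ with
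$\lVert r-(1-h)g'\rVert_I<Ah$. Hence $\lVert r\rVert_I<A$ and
$\lVert r-g'\rVert_I<2Ah$. So $q(x)=g(0)+\int_0^x r$ satisfies
$\lVert q'\rVert_I<A$ and $\lVert f-q\rVert_I\le 3Ah$, and $h$ is
arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the Weierstrass theorem, choose a real polynomial $q$, and then a
number $M$, with
\[ \lVert f-q\rVert_I<\epsilon/2, \qquad \lVert q'\rVert_I<M. \]
If $f$ is $A$-Lipschitz, Lemma \ref{lip} lets us do this with $M=A$. Take
$n\ge2$ so large that $n>\deg q'$ and $M/(n-1)<\epsilon/2$, and define
\[ p=q+MS_n . \]
By Lemma \ref{integral}, $\lVert f-p\rVert_I<\epsilon$ and
$p'=q'+MT_n$. By Lemma \ref{zeros}, $\CP(p)\subset I$. Finally,
$\lVert p'\rVert_I<2M$, so $p$ is $2M$-Lipschitz on $I$.
\end{proof}

\section{Estimating the rate of approximation}\label{rate sec}

The construction in \cite[Corollary 10.2]{B} approximates Lipschitz
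functions at the rate $O(1/n)$. Ours does the same if $q$ is chosen with
more care.

\begin{cor}\label{rate}
There is an absolute constant $c$ with the following property. If $f$ is
$A$-Lipschitz, $A>0$ and $n\ge2$, then there is a $2A$-Lipschitz real
polynomial $p$ of degree $n+1$ with $\CP(p)\subset I$ and
$\lVert f-p\rVert_I\le cA/n$.
\end{cor}

\begin{proof}
We use the Jackson kernels \cite[Chapter 7]{DL}. These are even
trigonometric polynomials $J_n\ge0$ of degree less than $n$ with
$\int_{-\pi}^{\pi}J_n=1$ and $\int_{-\pi}^{\pi}|t|J_n(t)\,dt\le c_0/n$,
where $c_0$ is absolute. Let $G(\theta)=f'(\cos\theta)$, so that
$|G|\le A$ almost everywhere. The periodic convolution $J_n*G$ is even,
so it equals $r(\cos\theta)$ for a real polynomial $r$ with $\deg r<n$
and $\lVert r\rVert_I\le A$.

Fix $x=\cos\alpha$ with $0\le\alpha\le\pi$. Let $H$ be the
$2\pi$-periodic function equal to $\sin\theta$ on $[0,\alpha]$ and to $0$
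on the rest of $[-\pi,\pi]$. Its variation over a period is at most $2$,
so $\int_{-\pi}^\pi|H(\theta-t)-H(\theta)|\,d\theta\le2|t|$. Since $J_n$
is even,
\[
\Big|\int_x^1(r-f')\Big|
=\Big|\int_{-\pi}^{\pi}(J_n*G-G)H\Big|
=\Big|\int_{-\pi}^{\pi}G\,(J_n*H-H)\Big|
\le\frac{2c_0A}{n}.
\]
Thus $q(x)=f(1)-(1-\frac1n)\int_x^1r$ has $\lVert q'\rVert_I<A$ and
$\lVert f-q\rVert_I\le(2c_0+2)A/n$. By Lemmas \ref{integral} and
\ref{zeros}, $p=q+AS_n$ has the required properties with $c=2c_0+4$.
\end{proof}

\section{Weak-$\ast$ convergence: Proof of Theorem \ref{weak}}
\label{weak sec}

Recall that $p_n\to f$ weak-$\ast$ means $\int_I p_ng\to\int_I fg$ for
all $g\in L^1(I)$.

\begin{lemma}\label{derivatives}
If $C$-Lipschitz functions $F_n$ converge uniformly to $F$ on $I$, then
$F_n'\to F'$ weak-$\ast$.
\end{lemma}

\begin{proof}
We have $\int_a^bF_n'=F_n(b)-F_n(a)\to\int_a^bF'$, so
$\int_IF_n'g\to\int_IF'g$ for step functions $g$. These are dense in
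$L^1(I)$, and $|F_n'|,|F'|\le C$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
The function $F(x)=\int_0^xf$ is $\lVert f\rVert_\infty$-Lipschitz. By
Theorem \ref{main}, it is a uniform limit of
$2\lVert f\rVert_\infty$-Lipschitz real polynomials $F_n$ with
$\CP(F_n)\subset I$. Take $p_n=F_n'$ and apply Lemma \ref{derivatives}.
\end{proof}

\section{Theorems \ref{main} and \ref{weak} fail for constants below $2$}
\label{sharp sec}

In this section we show that a polynomial with only real zeros, which
oscillates rapidly and is at most $1$, cannot have local averages much
above $1/2$. The model case is $(1+T_n)/2$.

For $w\in\complex\setminus[0,1]$ let
\[ K(w)=w-\tfrac12-\sqrt{w(w-1)}, \]
with the branch of the root that is asymptotic to $w$ at infinity. Then
$\zeta=2K(w)$ is the solution of $\frac12(\zeta+1/\zeta)=2w-1$ in the
unit disk. Hence $|K|<1/2$, and $K(w)\to0$ as $w\to\infty$. The boundary
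values of $K$ at $s\in[0,1]$, from above and below, are
$s-\frac12\mp i\sqrt{s(1-s)}$. Cauchy's formula therefore gives
\begin{equation}\label{cauchy}
K(w)=\frac1\pi\int_0^1\frac{\sqrt{s(1-s)}}{w-s}\,ds .
\end{equation}
Also, $u=\re K$ extends continuously to $\complex$, with $|u|\le1/2$ and
\begin{equation}\label{majorant}
u(s)\ge s-\tfrac12 \quad\text{for all real } s\le1 .
\end{equation}
Indeed, equality holds on $[0,1]$, and the right side is below $-1/2$
for $s<0$.

\begin{lemma}\label{mean}
Let $p$ be a non-constant real polynomial with only real zeros, and
suppose that $p\le1$ on $[0,1]$. Then for every $h>0$,
\[ \int_0^1p(x)\,dx\le\frac12+h+\int_0^1u(p(x+ih))\,dx . \]
\end{lemma}

\begin{proof}
Since $p'/p=\sum_j(z-r_j)^{-1}$, where the zeros $r_j$ are real,
\begin{equation}\label{logder}
\im\big(p'(z)/p(z)\big)<0 \quad\text{when } \im z>0 .
\end{equation}
Take $0<a<b<1$ with $p'(a)p'(b)\ne0$, take $0<\delta<h$, and let $R$ be
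the rectangle $[a,b]\times[\delta,h]$, with positively oriented boundary.
On each side of $R$, $\im p$ is a polynomial in $x$ or $y$ that is not
identically zero. This follows from \eqref{logder} for the horizontal
sides, and from $\im p(x+iy)=yp'(x)+O(y^3)$ for the vertical sides.

Hence, for all but finitely many $s\in(0,1)$, $p-s$ has no zero on
$\partial R$. By \eqref{logder}, each zero $z$ of $p-s$ inside $R$ is
simple, and $1/p'(z)=s^{-1}p(z)/p'(z)$ has positive imaginary part. The
residue theorem gives
\[
\re\int_{\partial R}\frac{dz}{p(z)-s}
=-2\pi\sum_{z\in R,\ p(z)=s}\im\frac1{p'(z)}\le0 .
\]
Multiply by $\sqrt{s(1-s)}/\pi$ and integrate over $s\in(0,1)$. Fubini's
theorem applies, because
\[ \int_0^1\frac{ds}{|p(z)-s|}\le2\log\Big(1+\frac1{|\im p(z)|}\Big) \]
and the right side is integrable over $\partial R$. By \eqref{cauchy} we
obtain $\re\int_{\partial R}K(p(z))\,dz\le0$. Each vertical side
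contributes at most $h/2$ in absolute value, so
\[ \int_a^bu(p(x+i\delta))\,dx\le h+\int_a^bu(p(x+ih))\,dx . \]
Now let $\delta\to0$, $a\to0$ and $b\to1$, and apply \eqref{majorant} on
the left.
\end{proof}

The next lemma will show that the last integral in Lemma \ref{mean} is
small when $p$ has many zeros in $I$.

\begin{lemma}\label{growth}
Let $p$ be a real polynomial with only real zeros, $N$ of which lie in
$I$. If $a<x<b$ are points of $I$ and $b-a\le h\le1$, then
\[ |p(x+ih)|\ge(1+h^2/6)^{N/2}\min(|p(a)|,|p(b)|). \]
\end{lemma}

\begin{proof}
Write $x=\lambda a+(1-\lambda)b$. For real $r$, the arithmetic-geometric
mean inequality gives
\[
|a-r|^{2\lambda}|b-r|^{2(1-\lambda)}
\le\lambda(a-r)^2+(1-\lambda)(b-r)^2
\le(x-r)^2+h^2/4 .
\]
The ratio of $|x+ih-r|^2=(x-r)^2+h^2$ to the right side is always at
least $1$. For $r\in I$ we have $(x-r)^2\le4$, so the ratio is at least
$1+3h^2/17\ge1+h^2/6$. Multiplying over the zeros $r$ of $p$ gives
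\[
|p(x+ih)|^2\ge(1+h^2/6)^N|p(a)|^{2\lambda}|p(b)|^{2(1-\lambda)}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $f(x)=1$ on $[0,1]$ and $f(x)=\sin(1/x)$ on $[-1,0)$, so that
$\lVert f\rVert_\infty=1$. Suppose that real polynomials $p_n$ with only
real zeros converge weak-$\ast$ to $f$, and that
$\lVert p_n\rVert_I\le C$. We claim that $C\ge2$.

For any $m$, there are $m+1$ consecutive intervals in $I$ on which $f$
alternates in sign. For large $n$ the integrals of $p_n$ over them
alternate too. Hence the number of zeros of $p_n$ in $I$ tends to
infinity.

Fix $h\in(0,1)$ and $x\in(0,1)$. The average of $p_n$ over any fixed
subinterval of $[0,1]$ tends to $1$. So for large $n$ there are points
$a_n<x<b_n$ in $[0,1]$, within $h/2$ of $x$, at which $p_n\ge1/2$. By
Lemma \ref{growth}, $|p_n(x+ih)|\to\infty$, and therefore
$u(p_n(x+ih)/C)\to0$. Applying Lemma \ref{mean} to $p_n/C$ and using
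bounded convergence, we get
\[ \frac1C=\lim_{n\to\infty}\int_0^1\frac{p_n}{C}\le\frac12+h . \]
Letting $h\to0$ proves the claim, and with it the assertion about
Theorem \ref{weak}.

Finally, $F(x)=\int_0^xf$ is $1$-Lipschitz. If it is a uniform limit of
$C$-Lipschitz real polynomials with only real critical points, then their
derivatives converge weak-$\ast$ to $f$ by Lemma \ref{derivatives}. The
claim again gives $C\ge2$.
\end{proof}

\end{document}
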